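\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{url}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\def\CC{\mathbb C}
\def\QQ{\mathbb Q}
\def\ZZ{\mathbb Z}

\begin{document}

\title{No three integers have many Diophantine extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A positive integer $d$ extends the positive integers $a<b<c$ if $ad+1$, $bd+1$ and $cd+1$ are perfect squares. The theorem of He, Togb\'e and Ziegler that there is no Diophantine quintuple, and its later refinements, restrict these extensions when $ab+1$, $ac+1$ and $bc+1$ are squares. We drop this hypothesis and prove that any three distinct positive integers have fewer than $3\cdot 10^7$ extensions. No such bound exists for two integers. If $1$ is replaced by any integer $n\neq0$, the same bound holds for the extensions $d\ge |n|^{100}$.
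\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec:intro}

A Diophantine $m$-tuple consists of $m$ distinct positive integers, any two of which have a product that is one less than a square. Fermat's set $\{1,3,8,120\}$ is an example, and Baker and Davenport \cite{BD} showed that no other number can take the place of $120$ in it. Dujella proved that $m\le 8$ in \cite{Du01} and that $m\le 5$ in \cite{Du04}. Finally He, Togb\'e and Ziegler \cite{HTZ} proved that there is no Diophantine quintuple.

These results concern the following notion. An \emph{extension} of three positive integers $a<b<c$ is a positive integer $d$ for which
$$ad+1,\qquad bd+1,\qquad cd+1$$
are all squares. The theorem of \cite{HTZ} says that if $\{a,b,c\}$ is a Diophantine triple, then no two of its extensions form a Diophantine pair. Our main result shows that an absolute bound needs no condition among $a,b,c$ and no condition among the extensions.

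\begin{theorem}\label{thm:main}
Any three distinct positive integers have fewer than $3\cdot10^7$ extensions.
\end{theorem}

The number three is optimal: by the theory of the Pell equation, $d+1$ and $3d+1$ are both squares for infinitely many $d$.

For Diophantine triples the problem has a long history. Such a triple always has the extension $d_+$, and also the extension $d_-$ unless $d_-=0$, where
$$d_\pm=a+b+c+2abc\pm2\sqrt{(ab+1)(ac+1)(bc+1)}$$
(see \cite{AHS}). The regularity conjecture, which is stronger than the theorem of \cite{HTZ}, asserts that there are no others. A proof that ends in a large computation was given very recently by Dujella, Kazalicki and Slijep\v{c}evi\'c \cite{DKS}. Table~\ref{tbl:1} lists the main steps. The first five results in it depend on the units $\sqrt{ac+1}+\sqrt{ac}$ and $\sqrt{bc+1}+\sqrt{bc}$ of $\QQ(\sqrt{ac})$ and $\QQ(\sqrt{bc})$, which a general triple does not provide.

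\begin{table}[ht]
\begin{center}
\small
\begin{tabular}{lll}
\hline
{\bf Authors} & {\bf Triple} & {\bf Extensions}\\ \hline
He, Togb\'e, Ziegler \cite{HTZ} & Diophantine & no Diophantine pair\\
Fujita, Miyazaki \cite{FM} & Diophantine & at most $11$ with $d>c$\\
Cipu, Fujita, Miyazaki \cite{CFM} & Diophantine & at most $8$ with $d>c$\\
He, Togb\'e \cite{HT} & Diophantine, $c\ge10^{338}$ & only $d_+$ with $d>c$\\
Dujella et al.\ \cite{DKS} & Diophantine & only $d_\pm$\\
Batta, Hajdu, Pongr\'acz \cite{BHP} & arbitrary & bound depends on $a,b,c$\\
Theorem \ref{thm:main} & arbitrary & fewer than $3\cdot10^7$\\ \hline
\end{tabular}
\end{center}
\caption{Results on the extensions of a triple}\label{tbl:1}
\end{table}

Much less has been known for arbitrary triples. Suppose that $ab+1$ is a square for all $a\in\mathcal A$ and $b\in\mathcal B$, where $\mathcal A,\mathcal B\subset\{1,\dots,N\}$. Gyarmati \cite{Gy} proved that the smaller of the two sets has $O(\log N)$ elements; see \cite{TY} for recent work on such bipartite tuples. Batta, Hajdu and Pongr\'acz \cite[Section 2.2]{BHP} asked whether both sets can be arbitrarily large, and noted that a uniform bound for the number of extensions of a triple would decide this. Theorem~\ref{thm:main} is such a bound, and it controls the larger set as well. The case $\mathcal A=\mathcal B$ of the following statement is that of Diophantine tuples.

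\begin{corollary}\label{cor:bip}
Let $\mathcal A$ and $\mathcal B$ be sets of positive integers with at least three elements each. If $ab+1$ is a square whenever $a\in\mathcal A$, $b\in\mathcal B$ and $a\ne b$, then each of the two sets has fewer than $3\cdot10^7$ elements.
\end{corollary}

The results of \cite{HTZ} and \cite{CFM} have analogues for the shift $4$ in place of $1$, see \cite{BTF,BT}. Our method applies to every shift, with the same constant.

\begin{theorem}\label{thm:n}
Let $n\ne0$ and $0<a<b<c$ be integers. Then there are fewer than $3\cdot10^7$ integers $d\ge|n|^{100}$ for which $ad+n$, $bd+n$ and $cd+n$ are all squares.
\end{theorem}

Some lower bound for $d$ is necessary here. The odd multiples of the point $(0,1)$ on $Y^2=(X+1)(3X+1)(8X+1)$ give infinitely many positive rationals $X$ for which all three factors are squares. If $w$ is a common denominator of many of them, then the numbers $d=w^2X$ are integer solutions for the triple $\{1,3,8\}$ and $n=w^2$.

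Our constant is surely far too large. For Diophantine triples the bounds of \cite{HTZ,DKS} are sharp, and we do not recover them; the gain lies in removing their hypothesis. Whether any triple has three extensions is a problem of Dujella \cite{DuOpen} (see also \cite{BHP}), which we leave open. Our proof uses none of the results in Table~\ref{tbl:1}, no linear forms in logarithms and no computer search.

\section{Outline of the proof}\label{sec:outline}

Write $ad+n=x^2$. The hard case is that $c$ is enormous compared with $a$, $b$ and the extensions under consideration. We treat it by showing that $\sqrt{cd}$ cannot be extremely close to an integer for many $d$ that solve the Pell equation attached to $a$ and $b$. There are three steps.

\begin{enumerate}
\item In Section \ref{sec:extreme} we consider $d$ much larger than $c$, and $d$ much smaller than $b$. In both ranges we apply a theorem of Bennett \cite{Be}, which Dujella \cite{Du01,Du02} used for a similar purpose. In the second range the triple and its extensions exchange roles.

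\item In Section \ref{sec:gap} we prove a gap principle that does not involve $c$: an interval $R\le x\le R^{61/60}$ contains $O(1+\log b/\log R)$ solutions. We use interpolation determinants in the manner of Bombieri and Pila \cite{BP} and Laurent \cite{La}. For large $c$ we interpolate with multiplicities, and at each solution we rescale the local expansion of $\sqrt{cd}$ slightly to make it rational. This device was suggested by the moment determinant that \cite{DKS} uses for Euler triples.

\item By the gap principle, many extensions would include three of very different sizes. In Section \ref{sec:pell} we show that three such extensions bound $c$. We construct an auxiliary function in three variables, eliminate $c$ by a Wronskian as in the method of Siegel and Shidlovsky, and apply Roth's lemma. The expansion of a square root along a recurrence sequence is familiar from work of Corvaja and Zannier \cite{CZ}.
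\end{enumerate}

Once $c$ is bounded in terms of an extension, the first step bounds all further extensions. We carry out the count in Section \ref{sec:proof}.

\section{Auxiliary results}\label{sec:aux}

We fix integers $n\neq0$ and $0<a<b<c$. A \emph{solution} is an integer $d\ge|n|^{100}$ such that
$$ad+n=x^2,\qquad bd+n=y^2,\qquad cd+n=z^2$$
with integers $x,y,z\ge0$. For a solution $d_i$ we write $x_i,y_i,z_i$. Note that $x$ increases strictly with $d$, and that
\begin{equation}\label{eq:xn}
x^2\ge|n|^{99}\qquad\text{if } x\ge1 .
\end{equation}
We will often use that $\sqrt{1+4w}\in\ZZ[[w]]$. We also need three known results.

\begin{lemma}[Siegel's lemma, see Section 2.9 of \cite{BG}]\label{lem:siegel}
A system of $M$ homogeneous linear equations in $N>M$ unknowns, with integer coefficients of absolute value at most $A\ge1$, has a nonzero integer solution whose entries have absolute value at most $(NA)^{M/(N-M)}$.
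\end{lemma}

\begin{theorem}[Theorem 3.2 of \cite{Be}]\label{thm:bennett}
Let $c_0<c_1<c_2$ be integers, one of which is zero, and let $L>\max_i|c_i|^9$ be an integer. Put
$$
\gamma=\begin{cases}
(c_2-c_0)^2(c_2-c_1)^2/(2c_2-c_0-c_1)&\text{if } c_2-c_1\ge c_1-c_0,\\
(c_2-c_0)^2(c_1-c_0)^2/(c_1+c_2-2c_0)&\text{otherwise,}
\end{cases}
$$
and
$$\lambda=1+\frac{\log(33L\gamma)}{\log\bigl(1.7L^2\prod_{i<j}(c_i-c_j)^{-2}\bigr)}.$$
Then for all integers $m_0,m_1,m_2$ and $q>0$ we have
$$\max_i\left|\sqrt{1+\frac{c_i}L}-\frac{m_i}q\right|>(130L\gamma)^{-1}q^{-\lambda}.$$
\end{theorem}

Let $h(\cdot)$ denote the absolute logarithmic height. The \emph{index} of a nonzero polynomial $V$ at a point $\xi$, with respect to $(r_1,\dots,r_m)$, is the least value of $\sum\kappa_j/r_j$ over those $\kappa$ for which the derivative of $V$ of order $\kappa$ does not vanish at $\xi$.

\begin{theorem}[Roth's lemma, Lemma 6.3.7 of \cite{BG}]\label{thm:roth}
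Let $V\in\overline\QQ[T_1,\dots,T_m]$ be nonzero, of degree at most $r_j$ in $T_j$, where the $r_j$ are positive integers. Let $\xi\in\overline\QQ^{\,m}$ and $0<\sigma\le\frac12$. Assume that $r_{j+1}/r_j\le\sigma$ for $j<m$ and that
$$\min_j r_jh(\xi_j)\ge\sigma^{-1}\bigl(h(V)+4mr_1\bigr).$$
Then the index of $V$ at $\xi$ with respect to $(r_1,\dots,r_m)$ is at most $2m\sigma^{1/2^{m-1}}$.
\end{theorem}

\section{Very large and very small solutions}\label{sec:extreme}

We state the first lemma in neutral notation, since it will be applied to two different triples.

\begin{lemma}\label{lem:anchor}
Let $p_1<p_2<p_3$ and $u<v$ be positive integers such that all $p_iu+n$ and $p_iv+n$ are squares. If $u\ge(2|n|p_3)^{100}$, then $v<u^{10}$.
\end{lemma}

\begin{proof}
Put $H=2|n|p_3\le u^{0.01}$ and write $p_iu+n=r_i^2$, $p_iv+n=s_i^2$ with $r_i,s_i>0$. We apply Theorem \ref{thm:bennett} with $L=p_1p_2r_3^2$ to the three distinct integers
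$$0,\qquad n(p_3-p_1)p_2,\qquad n(p_3-p_2)p_1 .$$
Their differences are at most $H^2/4$ in absolute value, and $u\le L\le H^3u/4$. So the condition on $L$ holds, $\gamma\le H^6/64$, and
$$130L\gamma\le H^9u\le u^{1.09},\qquad \lambda\le1+\frac{\log(H^9u)}{\log(u^2H^{-12})}\le1+\frac{1.09}{1.88}<1.58 .$$
The two square roots different from $1$ are
$$\vartheta_i=\sqrt{1+\frac{n(p_3-p_i)}{p_ir_3^2}}=\frac{r_i}{r_3}\sqrt{\frac{p_3}{p_i}}\le2\qquad(i=1,2).$$
The fractions
$$\frac{p_3r_is_i}{p_ir_3s_3}=\vartheta_i\sqrt{1+\frac{n(p_3-p_i)}{p_is_3^2}}$$
differ from $\vartheta_i$ by at most $H/s_3^2$. They have the common denominator $q=p_1p_2r_3s_3$, and $q\le H^3u^{1/2}s_3\le u^{0.53}s_3$. Hence
$$u^{0.01}s_3^{-2}>u^{-1.09}\bigl(u^{0.53}s_3\bigr)^{-1.58},$$
which gives $s_3^{0.42}<u^2$. Therefore $v\le s_3^2<u^{10}$.
\end{proof}

\begin{lemma}\label{lem:small}
There are at most seven solutions with $(2|n|d)^{100}\le b$.
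\end{lemma}

\begin{proof}
Suppose that $d_1<\dots<d_8$ are such solutions. Lemma \ref{lem:anchor} with $p_i=d_i$ and $(u,v)=(b,c)$ shows that $c<b^{10}$.

Let $g(w)=\sqrt{(b+w)(c+w)}$ and $w_i=n/d_i$, so that $g(w_i)=y_iz_i/d_i$. Consider the divided difference
$$\delta=\sum_{i=1}^8\frac{g(w_i)}{\prod_{j\ne i}(w_i-w_j)}=\sum_{i=1}^8\frac{y_iz_id_i^6\prod_{j\ne i}d_j}{n^7\prod_{j\ne i}(d_j-d_i)} .$$
It equals $g^{(7)}(\zeta)/7!$ for some real $\zeta$ with $|\zeta|\le|n|<b/2$. We have
$$g''(w)=-\tfrac14(c-b)^2(b+w)^{-3/2}(c+w)^{-3/2},$$
and all terms in Leibniz's formula for the fifth derivative of this product have the same sign at $\zeta$. Thus $\delta\neq0$. As $\delta n^7\prod_{i<j}(d_j-d_i)$ is an integer, we get $|\delta|\ge|n|^{-7}d_8^{-28}$.

On the other hand, $g$ is holomorphic and bounded by $2\sqrt{bc}$ for $|w|<b$. Cauchy's estimate on the circle $|w-\zeta|=b/2$ gives $|\delta|\le2\sqrt{bc}\,(2/b)^7<2^8b^{-3/2}$. It follows that $b^{3/2}<(2|n|d_8)^{28}\le b$, which is absurd.
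\end{proof}

\section{The gap principle}\label{sec:gap}

Put $\rho=|n|^{1/2}$. Using principal square roots, we define three holomorphic functions of $X$ in $|X|>\rho$:
\begin{gather*}
Y=\sqrt{\frac ba}\,X\sqrt{1-\frac{n(1-a/b)}{X^2}},\qquad
Z=\sqrt{\frac ca}\,X\sqrt{1-\frac{n(1-a/c)}{X^2}},\\
W=\sqrt{\frac ca}\,X\sqrt{1-\frac{n}{X^2}}.
\end{gather*}
If $d$ is a solution with $x>\rho$, then their values at $x$ are $y$, $z$ and $\sqrt{cd}$. The quadratic polynomials $Y^2,Z^2,W^2$ have six distinct roots. So for $U\in\{Z,W\}$ the functions $1,Y,U,YU$ are linearly independent over $\CC(X)$. For an integer $D\ge 2$ let $\mathcal F_D(U)$ be the set of the $4D$ functions
$$\phi=X^jY^sU^t,\qquad j\ge0,\quad s,t\in\{0,1\},\quad j+s+t\le D .$$
We write $t(\phi)$ for the exponent $t$. For a real number $P\ge100$ let
$$I_P=[\rho P+1,\;P^{33/32}-1].$$

\begin{lemma}\label{lem:det}
Let $P\ge100$, $D\ge100$, $\delta\ge0$ and $U\in\{Z,W\}$. For $1\le l\le4D$ let $\xi_l\in I_P$, let $\kappa_l\ge0$ be an integer and let $|\lambda_l-1|\le\delta$. Then the determinant
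$$\Delta=\det\left(\lambda_l^{t(\phi)}\,\frac{\phi^{(\kappa_l)}(\xi_l)}{\kappa_l!}\right)_{\phi\in\mathcal F_D(U),\ 1\le l\le4D}$$
satisfies, with the convention $0^0=1$,
$$|\Delta|\le(bc)^DP^{17D^2/4}\max_{0\le r\le4D}\delta^rP^{-\binom{4D-r}2}.$$
\end{lemma}

\begin{proof}
For $|X|>\rho$ we have $|\phi(X)|\le M_\phi|X|^D$, where $M_\phi=(2b)^{s/2}(2c)^{t/2}$. Note that $\prod_\phi M_\phi\le(4bc)^D$. The circle $|X-\xi_l|=1$ lies in the annulus $\rho P\le|X|\le P^{33/32}$. Hence for complex $w$ with $|w|>1/P$, every Taylor coefficient of $X\mapsto\phi(wX)$ at $\xi_l$ has absolute value at most $M_\phi(|w|P^{33/32})^D$.

Write each column as the sum of a main part, obtained by putting $\lambda_l=1$, and an error part. This expresses $\Delta$ as a sum of $2^{4D}$ determinants. Consider one with $r$ error columns and $m=4D-r$ main columns. Replace $\phi(X)$ by $\phi(wX)$ in the main columns only, and call the result $\Delta_0(w)$. This function is holomorphic for $|w|>1/P$, and
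$$|\Delta_0(w)|\le(4D)!\,(4bc)^D\,\delta^r\,P^{33D^2/8}\,|w|^{Dm}.$$

Let $v_j$ be the vector of the coefficients of $X^j$ in the Laurent expansions of the functions $\phi$. The main column with number $l$ is
$$\sum_{j\le D}w^j\binom j{\kappa_l}\xi_l^{\,j-\kappa_l}\,v_j .$$
In the multilinear expansion of $\Delta_0(w)$ only terms with $m$ distinct values of $j$ survive. So $\Delta_0(w)w^{\binom m2-Dm}$ is holomorphic at infinity. The maximum principle, applied with $|w|\to1/P$, gives
$$|\Delta_0(1)|\le(4D)!\,(4bc)^D\,\delta^r\,P^{33D^2/8-\binom m2}.$$
It remains to note that $2^{4D}(4D)!\,4^D\le\bigl(4(8D)^4\bigr)^D\le P^{D^2/8}$.
\end{proof}

\begin{lemma}\label{lem:window}
Let $P\ge100$ and $\Lambda=5+\log b/\log P$. There are at most $133\Lambda$ solutions with $x\in I_P$.
\end{lemma}

\begin{proof}
Let $d_1,\dots,d_N$ be these solutions. Note that $bP^5=P^\Lambda$.

\medskip
\noindent$\bullet$ \textbf{Case I:} $c<P^{120\Lambda+3}$. Put $D=\lceil33\Lambda\rceil$ and consider the integer matrix $(\phi(x_i))$ with $\phi\in\mathcal F_D(Z)$ and $1\le i\le N$. By Lemma \ref{lem:det} with $\delta=0$, each minor $\Delta$ of order $4D$ satisfies
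$$|\Delta|^{1/D}\le bcP^{2-15D/4}<P^{121\Lambda-15D/4}<1 .$$
So the rank is less than $4D$, and a nontrivial linear combination $\Phi(X,Y,Z)$ of the functions $\phi$ vanishes at every $x_i$. The product of the four functions $\Phi(X,\pm Y,\pm Z)$ is a nonzero polynomial in $X$ of degree at most $4D$. Hence $N\le4D<133\Lambda$.

\medskip
\noindent$\bullet$ \textbf{Case II:} $c\ge P^{120\Lambda+3}$. Define the integers $D$ and $k$ by
$$P^{3D}\le c<P^{3D+3},\qquad k=\left\lceil\frac D{32\Lambda}\right\rceil .$$
Then $D>40\Lambda$, and so
\begin{equation}\label{eq:k}
(4k+1)\Lambda<D/8+5\Lambda<D/4 .
\end{equation}
Put $\lambda_i=z_i/\sqrt{cd_i}$. Since $d_i\ge|n|$, we have $|\lambda_i-1|\le1/c$. Consider the matrix with entries $\lambda_i^{t(\phi)}\phi^{(\kappa)}(x_i)/\kappa!$, whose rows are indexed by $\phi\in\mathcal F_D(W)$ and whose columns are indexed by the pairs $(i,\kappa)$ with $1\le i\le N$ and $0\le\kappa\le k$. We claim that its rank is less than $4D$.

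Suppose that $\Delta$ is a nonzero minor of order $4D$. Let $q_i=4ad_iy_i^2$, so that $q_i\le16bx_i^4\le P^\Lambda$. The series
\begin{align*}
Y(x_i+q_i\tau)&=y_i\sqrt{1+4bd_i(2x_i\tau+q_i\tau^2)},\\
\lambda_iW(x_i+q_i\tau)&=z_i\sqrt{1+4y_i^2(2x_i\tau+q_i\tau^2)}
\end{align*}
lie in $\ZZ[[\tau]]$. So the column $(i,\kappa)$ becomes integral on multiplication by $q_i^\kappa$, and
$$|\Delta|\ge P^{-4Dk\Lambda}.$$
Now apply Lemma \ref{lem:det} with $\delta=1/c$. For $0\le r\le4D$, the logarithm to base $P$ of $c^{D-r}P^{17D^2/4-\binom{4D-r}2}$ is at most
$$3D^2+3D-3Dr+\frac{17D^2}4-\frac{(4D-r)^2}2+2D=5D-\frac{D^2}4-\frac{(D-r)^2}2 .$$
Therefore $|\Delta|\le P^{D\Lambda-D^2/4}$. The two bounds for $|\Delta|$ contradict \eqref{eq:k}, and the claim follows.

Thus there are $\Phi_0,\Phi_1\in\CC[X]+\CC[X]Y$, not both zero, such that $\Phi_0$ and $\Phi_1W$ are $O(|X|^D)$ at infinity and $\Phi_0+\lambda_i\Phi_1W$ vanishes to order greater than $k$ at $x_i$ for every $i$. If one of $\Phi_0,\Phi_1$ is zero, let $\Omega$ be the other one. Otherwise let
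$$\Omega=YW\bigl(\Phi_0(\Phi_1W)'-\Phi_0'\Phi_1W\bigr).$$
This is nonzero because $W\notin\CC(X,Y)$, and it does not change when $\Phi_0$ is replaced by $\Phi_0+\lambda_i\Phi_1W$. Also $W^2$, $WW'$ and $YY'$ are polynomials in $X$. So in both cases $\Omega=\Omega_0(X)+\Omega_1(X)Y$ with polynomials $\Omega_0,\Omega_1$, not both zero, $\Omega=O(|X|^{2D+1})$, and $\Omega$ vanishes to order at least $k$ at each $x_i$. The nonzero polynomial $\Omega_0^2-\Omega_1^2Y^2$ has degree at most $4D+2$. Hence
$$N\le\frac{4D+2}k\le32\Lambda\left(4+\frac2D\right)<133\Lambda,$$
as required.
\end{proof}

We will use the lemma in the following form.

\begin{proposition}\label{pro:gap}
If $R\ge10^4$ and $R^2\ge|n|^{99}$, then the number of solutions with $R\le x\le R^{61/60}$ is at most
$$665+135\,\frac{\log b}{\log R}.$$
\end{proposition}

\begin{proof}
Put $P=(R-1)/\rho$. Since $\rho\le R^{1/99}$, we have $P\ge R^{0.989}>100$ and $P^{33/32}\ge R^{1.0199}\ge R^{61/60}+1$. So $[R,R^{61/60}]\subset I_P$, and Lemma \ref{lem:window} applies.
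\end{proof}

\section{Widely spaced solutions of the Pell equation}\label{sec:pell}

Put $B=2|n|b$, so that $B\ge4$. This section is devoted to the following bound for $c$.

\begin{proposition}\label{pro:spaced}
Let $d_1,d_2,d_3$ be solutions with
$$x_1\ge B^{10^{28}},\qquad x_2\ge x_1^{10^{28}},\qquad x_3\ge x_2^{10^{28}}.$$
Then $c<x_3^{10^{28}}$.
\end{proposition}

Throughout the section we assume that the hypotheses hold and the conclusion fails. Let
\begin{gather*}
\eta_i=ay_i+x_i\sqrt{ab},\qquad\bar\eta_i=ay_i-x_i\sqrt{ab},\\
\nu=a(a-b)n,\qquad\mu=2a(a+b)n,\qquad Q(X)=X^2-\mu+\nu^2X^{-2}.
\end{gather*}
Then $0<|\nu|\le B^2$, $|\mu|\le B^2$, and a direct calculation gives
$$\eta_i\bar\eta_i=\nu,\qquad Q(\eta_i)=4a^2bd_i,\qquad Q(\nu/X)=Q(X).$$
The polynomial $X^2Q(X)$ has four distinct nonzero roots, since $\mu^2-4\nu^2=16a^3bn^2$. We have $x_i\le\eta_i\le x_i^2$ and $0<|\bar\eta_i|<1$. In particular $ab$ is not a square, and $\bar\eta_i$ is the conjugate of $\eta_i$ in $\mathcal O=\ZZ[\sqrt{ab}]$.

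Set $K=10^{26}$, $\theta_i=\log\eta_i$ and $u=\frac1{10}\log c$. Our assumptions imply
\begin{equation}\label{eq:sep}
\theta_1\ge K\log B,\qquad\theta_2\ge K\theta_1,\qquad\theta_3\ge K\theta_2,\qquad u\ge K\theta_3 .
\end{equation}
We measure negligible factors by powers of $E=B^J$, where $J=u/\theta_1\ge K^3$. Note that
\begin{equation}\label{eq:E}
4^J\le E\le e^{u/K}.
\end{equation}

The function $f(w)=\sqrt{1-\mu w^2+\nu^2w^4}=\sum_{k\ge0}f_kw^k$, with $f_0=1$, is holomorphic and satisfies $0<|f(w)|\le2$ for $|w|\le1/(2B)$. Also $f(2w)\in\ZZ[[w]]$. Hence
\begin{equation}\label{eq:fk}
|f_k|\le2(2B)^k,\qquad2^kf_k\in\ZZ .
\end{equation}
For $|X|\ge2B$ put $F(X)=Xf(1/X)$. Then $F^2=Q$ and $F(\eta_i)=2a\sqrt{bd_i}$.

We work with variables $T=(T_1,T_2,T_3)$ and write $\nu/T=(\nu/T_1,\nu/T_2,\nu/T_3)$ and $\eta=(\eta_1,\eta_2,\eta_3)$. The \emph{weight} of $\alpha\in\ZZ^3$, or of the monomial $T^\alpha$, is $\alpha\cdot\theta=\sum\alpha_j\theta_j$. The \emph{length} of a Laurent polynomial is the sum of the absolute values of its coefficients. Let $\mathcal D$ be the polydisc $|T_j/\eta_j-1|\le\frac12$, $j=1,2,3$, and let
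$$\mathcal S=\{\alpha\in\ZZ^3:\ 0<\alpha\cdot\theta\le4u,\ \ |\alpha_2|\theta_2\le200u,\ \ |\alpha_3|\theta_3\le200u\}.$$
For $\alpha\in\mathcal S$ we have $|\alpha_1|\theta_1\le404u$, and so $\sum|\alpha_j|\le g$, where $g=\lfloor405J\rfloor$. We consider Laurent polynomials
\begin{equation}\label{eq:A}
A_i(T)=\nu^g\sum_{\alpha\in\mathcal S}p_{i\alpha}\bigl(T^\alpha+(\nu/T)^\alpha\bigr),\qquad p_{i\alpha}\in\ZZ,\quad i=1,2,3.
\end{equation}
They have integer coefficients and satisfy $A_i(\nu/T)=A_i(T)$.

\begin{lemma}\label{lem:aux}
There are $A_1,A_2,A_3$ of the form \eqref{eq:A}, not all zero and of total length at most $E^{17000}$, such that on $\mathcal D$ we have
$$\Bigl|\sum_{i=1}^3A_i(T)F(T_i)\Bigr|\le E^{18000}e^{-6u},\qquad\sum_{i=1}^3|A_i(T)F(T_i)|\le E^{18000}e^{4u+\theta_3}.$$
\end{lemma}

\begin{proof}
Expand $\Psi=\sum_iA_i(T)F(T_i)$ into multiples of the terms
\begin{equation}\label{eq:term}
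f_kT^{\pm\alpha}T_i^{1-k},\qquad\alpha\in\mathcal S,\quad k\ge0 .
\end{equation}
We require that every monomial $T^\beta$ of weight at least $-6u$ has coefficient zero in $\Psi$. If such a monomial occurs in \eqref{eq:term}, then $(k-1)\theta_i\le10u$, and so
$$-6u\le\beta\cdot\theta\le4u+\theta_3,\qquad-210u\le\beta_j\theta_j\le200u+\theta_j\quad(j=2,3).$$
Put $v=u^3/(\theta_1\theta_2\theta_3)$. By \eqref{eq:sep}, the numbers $M$ of equations and $N$ of unknowns $p_{i\alpha}$ satisfy
\begin{align*}
M&\le\Bigl(\frac{10u+\theta_3}{\theta_1}+1\Bigr)\Bigl(\frac{410u}{\theta_2}+2\Bigr)\Bigl(\frac{410u}{\theta_3}+2\Bigr)\le1.7\cdot10^6\,v,\\
N&\ge3\Bigl(\frac{4u}{\theta_1}-1\Bigr)\Bigl(\frac{400u}{\theta_2}-1\Bigr)\Bigl(\frac{400u}{\theta_3}-1\Bigr)\ge1.9\cdot10^6\,v .
\end{align*}
Thus $M/(N-M)<9$. Moreover $N\le3(2g+1)^3\le E$.

The powers of $\nu$ in \eqref{eq:A} are at most $|\nu|^{2g}\le E^{1620}$ in absolute value, and only $f_k$ with $k\le11J$ enter the equations. By \eqref{eq:fk}, after multiplication by $2^{\lfloor11J\rfloor}$ the equations have integer coefficients bounded by $4E^{1620}(4B)^{11J}\le E^{1643}$. Lemma~\ref{lem:siegel} gives a nonzero solution with $|p_{i\alpha}|\le E^{14796}$. The total length of the $A_i$ is at most $2NE^{14796+1620}\le E^{17000}$. They are not all zero, because the monomials $T^{\pm\alpha}$, $\alpha\in\mathcal S$, are distinct.

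Now only the terms of weight less than $-6u$ contribute to $\Psi$. On $\mathcal D$, a term \eqref{eq:term} of weight $\omega$ has absolute value at most $2^{g+2}(4B)^ke^\omega$. When $k$ increases by one, this bound is multiplied by $4B/\eta_i\le\frac12$. For fixed $i$ and $\pm\alpha$, the least $k$ with $\omega<-6u$ is at most $11J$. So the sum over the contributing $k$ is at most
$$2^{g+3}(4B)^{11J}e^{-6u}\le E^{250}e^{-6u},$$
which proves the first estimate. The second follows from the bounds $|T^{\pm\alpha}|\le2^ge^{4u}$ and $|F(T_i)|\le3\eta_3$ on $\mathcal D$.
\end{proof}

We fix such $A_i$ and bring in the integers $z_i$ through the function
$$G(T)=\sum_{i=1}^3z_iA_i(T)\frac{F(T_i)}{F(\eta_i)} .$$

\begin{lemma}\label{lem:vanish}
The derivative of $G$ of order $\kappa$ vanishes at $\eta$ whenever $\kappa\cdot\theta<u/6$.
\end{lemma}

\begin{proof}
We have
$$\frac{z_i}{F(\eta_i)}=\frac{\sqrt{c+n/d_i}}{2a\sqrt b},\qquad\bigl|\sqrt{c+n/d_i}-\sqrt c\,\bigr|\le\frac1{\sqrt c},\qquad\sqrt c=e^{5u}.$$
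So Lemma \ref{lem:aux}, \eqref{eq:sep} and \eqref{eq:E} give
$$|G(T)|\le E^{18000}\bigl(e^{5u-6u}+e^{-5u+4u+\theta_3}\bigr)\le e^{-u/2}\qquad(T\in\mathcal D).$$

Substitute $T_j=\eta_j(1+\tau_j)$ and write $G=\sum_\kappa G_\kappa\tau^\kappa$. Since $\nu^g\eta^\alpha$ and $\nu^g\bar\eta^\alpha$ lie in $\mathcal O$ for $\alpha\in\mathcal S$, each $A_i$ becomes an element of $\mathcal O[[\tau_1,\tau_2,\tau_3]]$. The quotient $F(T_i)/F(\eta_i)$ is the square root with constant term $1$ of $Q(T_i)/Q(\eta_i)$, and
$$Q(T_i)=\eta_i^2(1+\tau_i)^2-\mu+\bar\eta_i^2(1+\tau_i)^{-2}\in Q(\eta_i)+\tau_i\mathcal O[[\tau_i]].$$
Recall that $Q(\eta_i)$ is a positive rational integer. It follows that
$$G_\kappa^*=G_\kappa\prod_{j=1}^3\bigl(4Q(\eta_j)\bigr)^{\kappa_j}\in\mathcal O .$$

Conjugating the coefficients $G_\kappa$ amounts to replacing $\eta_j(1+\tau_j)$ by $\bar\eta_j(1+\tau_j)$ in $A_i$ and in $Q$. Both are invariant under $T\mapsto\nu/T$. So $\sum\overline{G_\kappa}\tau^\kappa$ is the expansion of $G$ at $T_j=\eta_j/(1+\tau_j)$. If $|\tau_j|\le\frac13$ for all $j$, then both substitutions give points of $\mathcal D$. By Cauchy's estimate, $G_\kappa^*$ and its conjugate therefore have absolute value at most
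$$e^{-u/2}\prod_{j=1}^3\bigl(12Q(\eta_j)\bigr)^{\kappa_j}\le e^{-u/2+3\kappa\cdot\theta},$$
where we used $12Q(\eta_j)\le48\eta_j^2\le\eta_j^3$. If $\kappa\cdot\theta<u/6$, then the norm of $G_\kappa^*$ is an integer of absolute value less than $1$, and so $G_\kappa=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pro:spaced}]
Let $I$ be the nonempty set of those $i$ with $A_i\ne0$. Write $F_i=F(T_i)$, $Q_i=Q(T_i)$ and $\partial=\sum_jT_j\,\partial/\partial T_j$, and consider the Wronskian
$$\mathcal W=\det\bigl(\partial^l(A_iF_i)\bigr)_{i\in I,\ 0\le l<|I|}.$$

First we show that $\mathcal W\ne0$. Choose an interior point $T^*$ of $\mathcal D$ such that $A_i(T^*)\ne0$ for $i\in I$ and the three polynomials $s^2Q(sT_i^*)$ in $s$ are pairwise coprime. Each of the algebraic functions $s\mapsto A_i(sT^*)F(sT_i^*)$, $i\in I$, has a branch point that is not a branch point of the others. So they are linearly independent over $\CC$, and their Wronskian with respect to $s\,d/ds$ is not identically zero. This Wronskian is $\mathcal W(sT^*)$.

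Next, $G$ is a linear combination of the $A_iF_i$, $i\in I$, with nonzero constant coefficients. Replacing one of the $A_iF_i$ by $G$ thus multiplies $\mathcal W$ by a nonzero constant. Since $u/6-2\theta_3\ge u/7$, Lemma \ref{lem:vanish} shows that the derivatives of $\mathcal W$ of order $\kappa$ vanish at $\eta$ for $\kappa\cdot\theta<u/7$.

Finally we pass to a polynomial. The functions $V_{il}=4Q_i^2F_i^{-1}\partial^l(A_iF_i)$ are
\begin{align*}
V_{i0}&=4Q_i^2A_i,\\
V_{i1}&=4Q_i^2\,\partial A_i+2A_iQ_i\,\partial Q_i,\\
V_{i2}&=4Q_i^2\,\partial^2A_i+4Q_i\,(\partial Q_i)(\partial A_i)+A_i\bigl(2Q_i\,\partial^2Q_i-(\partial Q_i)^2\bigr).
\end{align*}
These are Laurent polynomials with integer coefficients, in which the exponents of $T_j$ are at most $404u/\theta_j+4$ in absolute value. The length of $\partial^lA_i$ is at most $g^lE^{17000}$ and that of $\partial^lQ_i$ is at most $2^{l+1}B^4$. So each $V_{il}$ has length at most $E^{18000}$. Multiplying
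$$\det(V_{il})_{i\in I,\ 0\le l<|I|}=\mathcal W\prod_{i\in I}4Q_i^2F_i^{-1}$$
by a suitable monomial, we get a nonzero $V\in\ZZ[T_1,T_2,T_3]$ of length at most $E^{55000}$ and of degree at most $r_j=\lfloor2500u/\theta_j\rfloor$ in $T_j$. As $V/\mathcal W$ is holomorphic at $\eta$, the index of $V$ at $\eta$ with respect to $(r_1,r_2,r_3)$ is at least
$$\frac{u/7}{2500u}=\frac1{17500}.$$

We apply Theorem \ref{thm:roth} with $m=3$ and $\sigma=100/K=10^{-24}$. We have $r_{j+1}/r_j\le2/K$ and $h(\eta_j)=\theta_j/2$. By \eqref{eq:sep} and \eqref{eq:E},
$$\sigma^{-1}\bigl(h(V)+12r_1\bigr)\le\frac K{100}\cdot\frac{55000u+30000u}K=850u<1200u\le\min_jr_jh(\eta_j).$$
So the index is at most $6\sigma^{1/4}=6\cdot10^{-6}<1/17500$. This contradiction proves the proposition.
\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:n}}\label{sec:proof}

Call a solution \emph{large} if $x\ge10^4$ and $(2|n|d)^{100}>b$. By Lemma \ref{lem:small}, at most $10^4+7$ solutions are not large. For a large solution, \eqref{eq:xn} gives $4|n|\le x$ and $d\le2x^2$. Hence
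\begin{equation}\label{eq:large}
2|n|d\le x^3,\qquad b<x^{300},\qquad B<x^{301}.
\end{equation}

Put $\Theta=10^{31}$, and let $d_*$ be a large solution. Since $(61/60)^{4400}>\Theta$, the interval $[x_*,x_*^\Theta)$ is covered by the intervals $[R,R^{61/60}]$ with $R=x_*^{(61/60)^j}$ and $0\le j<4400$. By Proposition \ref{pro:gap}, \eqref{eq:xn} and \eqref{eq:large}, the number of solutions with $x_*\le x<x_*^\Theta$ is at most
\begin{equation}\label{eq:block}
665\cdot4400+135\cdot300\sum_{j\ge0}\Bigl(\frac{60}{61}\Bigr)^j=5396500 .
\end{equation}

Suppose that there are more than $2.7\cdot10^7$ large solutions. Starting from the smallest one and using \eqref{eq:block} five times, we find large solutions $d_0,\dots,d_5$ with
$$x_{j+1}\ge x_j^\Theta\qquad(0\le j\le4).$$
By \eqref{eq:large} we have $x_1\ge x_0^\Theta\ge B^{10^{28}}$. So Proposition \ref{pro:spaced} yields $c<x_3^{10^{28}}$. For $j\ge1$ we have $x_j\ge2a$, and therefore $d_j\ge x_j^2/(2a)\ge x_j$. Thus
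$$(2|n|c)^{100}\le x_3^{100(10^{28}+1)}\le x_4\le d_4 .$$
Lemma \ref{lem:anchor} with $(p_1,p_2,p_3)=(a,b,c)$ and $(u,v)=(d_4,d_5)$ now gives
$$x_5\le d_5<d_4^{10}\le x_4^{30},$$
which contradicts $x_5\ge x_4^\Theta$.

Hence there are at most $2.7\cdot10^7+10^4+7$ solutions. This proves Theorem \ref{thm:n}, and Theorem \ref{thm:main} is the case $n=1$. For Corollary \ref{cor:bip}, choose three elements of one of the two sets. Every element of the other set is one of these three or extends them, so that set has at most $2.7\cdot10^7+10^4+10$ elements. \qed

\begin{thebibliography}{99}

\bibitem{AHS} J. Arkin, V. E. Hoggatt and E. G. Straus, \emph{On Euler's solution of a problem of Diophantus}, Fibonacci Quart. \textbf{17} (1979), 333--339.

\bibitem{BD} A. Baker and H. Davenport, \emph{The equations $3x^2-2=y^2$ and $8x^2-7=z^2$}, Quart. J. Math. Oxford Ser. (2) \textbf{20} (1969), 129--137.

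\bibitem{BHP} G. Batta, L. Hajdu and A. Pongr\'acz, \emph{On Diophantine graphs}, arXiv:2410.20120.

\bibitem{Be} M. A. Bennett, \emph{On the number of solutions of simultaneous Pell equations}, J. Reine Angew. Math. \textbf{498} (1998), 173--199.

\bibitem{BT} M. Bliznac Trebje\v{s}anin, \emph{Extension of a Diophantine triple with the property $D(4)$}, arXiv:1906.03914.

\bibitem{BTF} M. Bliznac Trebje\v{s}anin and A. Filipin, \emph{Nonexistence of $D(4)$-quintuples}, J. Number Theory \textbf{194} (2019), 170--217.

\bibitem{BG} E. Bombieri and W. Gubler, \emph{Heights in Diophantine Geometry}, Cambridge University Press, 2006.

\bibitem{BP} E. Bombieri and J. Pila, \emph{The number of integral points on arcs and ovals}, Duke Math. J. \textbf{59} (1989), 337--357.

\bibitem{CFM} M. Cipu, Y. Fujita and T. Miyazaki, \emph{On the number of extensions of a Diophantine triple}, Int. J. Number Theory \textbf{14} (2018), 899--917.

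\bibitem{CZ} P. Corvaja and U. Zannier, \emph{Diophantine equations with power sums and universal Hilbert sets}, Indag. Math. (N.S.) \textbf{9} (1998), 317--332.

\bibitem{Du01} A. Dujella, \emph{An absolute bound for the size of Diophantine $m$-tuples}, J. Number Theory \textbf{89} (2001), 126--150.

\bibitem{Du02} A. Dujella, \emph{On the size of Diophantine $m$-tuples}, Math. Proc. Cambridge Philos. Soc. \textbf{132} (2002), 23--33.

\bibitem{Du04} A. Dujella, \emph{There are only finitely many Diophantine quintuples}, J. Reine Angew. Math. \textbf{566} (2004), 183--214.

\bibitem{DuOpen} A. Dujella, \emph{Open problems on Diophantine $m$-tuples and elliptic curves}, \url{https://web.math.pmf.unizg.hr/~duje/pdf/open2.pdf}.

\bibitem{DKS} A. Dujella, M. Kazalicki and S. Slijep\v{c}evi\'c, \emph{Determinants and the regularity of Diophantine quadruples}, arXiv:2612.32603.

\bibitem{FM} Y. Fujita and T. Miyazaki, \emph{The regularity of Diophantine quadruples}, Trans. Amer. Math. Soc. \textbf{370} (2018), 3803--3831.

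\bibitem{Gy} K. Gyarmati, \emph{On a problem of Diophantus}, Acta Arith. \textbf{97} (2001), 53--65.

\bibitem{HT} B. He and A. Togb\'e, preprint, arXiv:2610.18912, as cited in \cite{DKS}.

\bibitem{HTZ} B. He, A. Togb\'e and V. Ziegler, \emph{There is no Diophantine quintuple}, Trans. Amer. Math. Soc. \textbf{371} (2019), 6665--6709.

\bibitem{La} M. Laurent, \emph{Linear forms in two logarithms and interpolation determinants}, Acta Arith. \textbf{66} (1994), 181--199.

\bibitem{TY} K. M. Tsang and C. H. Yip, \emph{Bipartite Diophantine tuples and their applications}, arXiv:2512.03441.

\end{thebibliography}

\end{document}
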